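\documentclass{appolb}
\usepackage{amsmath,amssymb}

\newcommand{\as}{\alpha_\mathrm{s}}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\nc}{N_\mathrm{c}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\nr}[1]{(\ref{#1})}

\begin{document}
\title{Infrared finite high energy factorization\\
for multigluon correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
High energy factorization expresses multigluon correlations in a heavy ion
collision as an average over JIMWLK trajectories of Wilson lines. This
average needs an infrared cutoff $m$, and the rate of decorrelation in
rapidity is known to depend on it. We show that the whole divergence is a
random global color rotation of each nucleus, and prove that what remains
converges when both the infrared and ultraviolet cutoffs are removed. This
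gives an infrared finite formula for any number of gluons, in which each
classical observable is averaged separately over the relative color
orientation of the nuclei. The rest of the two gluon correlation Reggeizes:
the color representation $R$ is multiplied by $m^{2\as C_R\Delta y/\pi}$ as
long as $\as C_R\Delta y<\pi$. The results hold for the full nonlinear
evolution at any finite $\nc$.
\end{abstract}
\PACS{13.85.Hd, 24.85.+p, 25.75.-q}

\section{Rapidity correlations in a heavy ion collision}

Particles that leave a heavy ion collision several units of rapidity apart
can have been in causal contact only at very early times. Their correlations
therefore carry information about the wavefunctions of the nuclei. In the
Color Glass Condensate each nucleus is a random field of Wilson lines $U_x$,
and the matter just after the collision is a classical field, the glasma,
determined by these Wilson lines. As the rapidity changes, the Wilson lines
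perform a random walk governed by the JIMWLK equation.

The factorization formula of Gelis, Lappi and Venugopalan~\cite{GLV},
reviewed in Ref.~\cite{Lappi09}, states that to leading logarithmic accuracy
the correlation of $n$ inclusive observables at rapidities $y_1<\dots<y_n$ is
\begin{equation}\label{eq:glv}
\av{\cO_1\cdots\cO_n}=\int [DU_1][DU_2]\,W[U_1]\,W[U_2]
\prod_{i=1}^n \cO_i\big[U_1(y_i),U_2(y_i)\big].
\end{equation}
Here $\cO_i$ is evaluated in the classical field and $W$ is the probability
distribution of the entire random walk. This formula has been applied to the
ridge with a Gaussian ansatz for the JIMWLK Green's function~\cite{DGLV}, and
it is the prescription used in the three dimensional glasma model of
Ref.~\cite{SS}.

The formula has an infrared problem. At a single rapidity the long distance
divergences of the JIMWLK kernel cancel for color neutral
operators~\cite{HIIM}. For unequal rapidities Lappi~\cite{Lappi12} found
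numerically that the decorrelation speed depends on the size of the lattice,
and Ref.~\cite{LR} gives this as a reason why the status of
Eq.~\nr{eq:glv} is unclear. Korcyl, Motyka and Stebel~\cite{KMS} located a
divergence in the large $\nc$ equation for a trace of two Wilson lines at
different rapidities and regulated it with a mass $m$ in the kernel. Glasma
simulations use such a mass too~\cite{SS,IPG}. To our knowledge it has not
been determined whether Eq.~\nr{eq:glv} has a limit as $m\to0$, or which
correlations survive.

We shall prove that the limit exists and is obtained by the replacement
\begin{equation}\label{eq:obar}
\cO_i\ \longrightarrow\
\overline{\cO}_i[U_1,U_2]=\int_{\mathrm{SU}(\nc)}\!\ud G\;
\cO_i[GU_1G^\dag,U_2]
\end{equation}
in each factor separately. We also bound the rate of convergence and find the
exact power of $m$ with which the other color channels disappear. The proof
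uses no weak field, large $\nc$ or Gaussian approximation. It takes
Eq.~\nr{eq:glv}, at fixed coupling, as its starting point.

Section~\ref{sec:setup} defines the evolution and the observables. In
Sec.~\ref{sec:fact} we factor a global rotation out of the trajectory, and in
Sec.~\ref{sec:cut} we remove the cutoffs from the remaining factor. These two
steps are combined in Sec.~\ref{sec:multi} into our results,
Eqs.~\nr{eq:regge}, \nr{eq:dl} and~\nr{eq:main}.

\section{Wilson line trajectories and the glasma}
\label{sec:setup}

We use the Langevin form of the JIMWLK equation~\cite{BIW} in the left--right
symmetric version of Ref.~\cite{LM}. One (It\^o) step in rapidity is
\begin{gather}
U_x\to e^{i\beta_x}\,U_x\,e^{-i\beta'_x},\label{eq:lang}\\
\beta_x=\frac{\sqrt{\as}}{\pi}\int_z \kappa(x,z)\cdot\ud B_z,\qquad
\beta'_x=\frac{\sqrt{\as}}{\pi}\int_z
\kappa(x,z)\cdot U_z^\dag\,\ud B_z\,U_z .\nonumber
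\end{gather}
Here $x,z$ are transverse coordinates and $\ud B^i_z=\ud B^{ia}_zt^a$ is a
Gaussian noise with $\langle\ud B^{ia}_z\ud B^{jb}_{z'}\rangle
=\delta^{ij}\delta^{ab}\delta^2(z-z')\ud y$. The kernel is
$\kappa(x,z)=K(x-z)$, with
\begin{equation}\label{eq:K}
K(x)=\frac{x}{x^2}\;\psi(|x|/a)\;\varphi(|x|/L).
\end{equation}
The ultraviolet profile $\psi$ is smooth, vanishes near $0$ and equals $1$
beyond $1$. The infrared cutoff is $L=1/m$. Its profile has $\varphi(0)=1$,
and $\varphi$, $\varphi'$ are bounded and decay exponentially. This includes
the choices $\varphi(u)=uK_1(u)$ of Ref.~\cite{SS} and $e^{-u}$ of
Ref.~\cite{KMS}. We shall also use other kernels with
$\sup_x\int_z\kappa^2<\infty$. For all of these the coefficients of
Eq.~\nr{eq:lang} are Lipschitz on the group, and the usual Picard iteration
gives a unique solution as a functional of the initial condition and the
noise.

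Write $(A,B)=\mathrm{Re}\tr(A^\dag B)/\nc$ and $\|A\|^2=(A,A)$. The two nuclei
are independent. We assume that the initial ensemble of each is invariant
under global rotations $U\to\Omega U\Omega^\dag$, does not depend on $a$ or
$L$, and satisfies
\begin{equation}\label{eq:ic}
\av{\|U_x-U_{x'}\|^2}\le Q\,|x-x'|
\end{equation}
for some $Q$. The left hand side is twice the dipole amplitude, so this holds
in the McLerran--Venugopalan model~\cite{MV}, for a finite or an infinite
nucleus, with $Q$ of the order of the saturation scale. We measure lengths in
units of $1/Q$. Thus $L=Q/m$, and we take $a\le1\le L$.

The glasma depends on the Wilson lines through the pure gauge fields
$A^i=(i/g)U\partial_iU^\dag$~\cite{KMW}, or equivalently through their
parallel transporters
\begin{equation}
P_{xx'}=U_xU_{x'}^\dag .
\end{equation}
By an \emph{observable} we mean a real smooth function $\cO[P_1,P_2]$ of
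finitely many transporters of the two nuclei that is unchanged when both
nuclei are rotated by the same global matrix. Examples are the energy-momentum
tensor to any order in the proper time expansion and the gluon spectrum to any
order in the fields, once the observed region is discretized. An observable at
rapidity $y_i$ is evaluated with the two nuclei evolved by $Y-y_i$ and $Y+y_i$
respectively.

The letter $C$ without an index denotes constants that may depend on $\nc$,
$\as Y$, the profiles, the observables (including their transverse points) and
fixed exponents. They never depend on the cutoffs. The Casimir and dimension
of a representation $R$ are $C_R$ and $d_R$, and $\ab=\as\nc/\pi$.

Let $[A]_s=e^{ist^a}Ae^{-ist^a}$. Expanding Eq.~\nr{eq:lang} to second order
in the noise gives, for a function $F$ of the transporters,
\begin{equation}\label{eq:ito}
\partial_y\av{F}=\frac{\as}{2\pi^2}\sum_{a,i}\int_z
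\av{\partial_s^2F}_{s=0},\quad
P_{xx'}(s)=[P_{xz}]_{s\kappa^i(x,z)}\,[P_{zx'}]_{s\kappa^i(x',z)} .
\end{equation}
The same formula holds for a function of several solutions driven by one
noise, each moved with its own kernel.

\section{Factorization of the color orientation}
\label{sec:fact}

The weak field limit shows what to expect. There one power of the field is a
Reggeized gluon, whose amplitude falls like $(m/k_T)^{\ab\Delta y}$
(see Ref.~\cite{CH} for Reggeization in the language of Wilson lines). The
logarithm in the exponent comes from gluons emitted far away. Such a gluon
does not resolve the observed region and can only rotate it as a whole. For
one rapidity this is harmless. In Eq.~\nr{eq:glv}, however, the two nuclei
rotate independently between $y_i$ and $y_{i+1}$, and the glasma depends on
their relative orientation.

This rotation can be separated exactly. Define
\begin{equation}\label{eq:sub}
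k(z)=K(-z)\,\theta(|z|-1),\qquad \kappa(x,z)=K(x-z)-k(z),
\end{equation}
and let $V$ solve Eq.~\nr{eq:lang} with this subtracted kernel. With the same
noise, evolve two global matrices by $\Omega\to\Omega e^{i\omega}$ and
$\Omega'\to e^{-i\omega'}\Omega'$, where
\begin{equation}
\omega=\frac{\sqrt{\as}}{\pi}\int_z k(z)\cdot\ud B_z,\qquad
\omega'=\frac{\sqrt{\as}}{\pi}\int_z k(z)\cdot V_z^\dag\,\ud B_z\,V_z .
\end{equation}
The commutators $[\omega,\beta_x]$ and $[\omega',\beta'_x]$ are of order
$\ud y$, and their means are proportional to $[t^a,t^a]=0$. The exponents
therefore add, and $U=\Omega V\Omega'$ solves Eq.~\nr{eq:lang} with the
original kernel $K(x-z)$ and the noise $\Omega\,\ud B\,\Omega^\dag$, which is
again white. Because the initial ensemble is invariant, we may start $V$ from
it and take $\Omega=\Omega'^\dag$ initially to be an independent Haar
distributed matrix.

The matrix $\Omega'$ drops out of the transporters. From now on $P$ denotes
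the transporter of $V$, so that the one of $U$ is $\Omega P\Omega^\dag$.
Equation~\nr{eq:glv} becomes
\begin{equation}\label{eq:exact}
\av{\cO_1\cdots\cO_n}=\Big\langle\prod_{i=1}^n
\cO_i\big[G_iP_1(y_i)G_i^\dag,P_2(y_i)\big]\Big\rangle,\quad
G_i=\Omega_2^\dag(y_i)\Omega_1(y_i).
\end{equation}
Here $G_1$ is Haar distributed and independent of the noises and of
$V_{1,2}$. The other orientations follow from
\begin{equation}\label{eq:chain}
G_{i+1}=h_{2,i}^\dag\,G_i\,h_{1,i},\qquad
h_{A,i}=\Omega_A^\dag(y_i)\,\Omega_A(y_{i+1}).
\end{equation}

Each $\Omega$ is a Brownian motion on the group whose diffusion constant grows
like $\ln L$. It is not independent of $V$, but we can average exactly over
the noise outside a circle of radius $\ell\ge1$, keeping the noise inside
fixed. In a representation $R$ this multiplies each step by
$1-\as C_R\tau_\ell\,\ud y/\pi$, where
\begin{equation}\label{eq:tau}
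\tau_\ell=\frac{1}{2\pi}\int_{|z|>\ell}k^2
=\int_{\ell/L}^\infty\frac{\ud u}{u}\,\varphi^2(u).
\end{equation}
This factor is a number and commutes with the other steps. For an increment
$h$ over an interval $\Delta y$, or its inverse, we thus have
\begin{equation}\label{eq:outer}
\av{R(h)}_{|z|>\ell}=e^{-\nu_R\tau_\ell}\,R(h^{(\ell)}),\qquad
\nu_R=\frac{\as C_R\,\Delta y}{\pi},
\end{equation}
where $h^{(\ell)}$ is driven by the inner noise alone. Note that
$e^{-\tau_\ell}\le C\min(1,\ell/L)$, and that $Le^{-\tau_\ell}/\ell$ tends to
a positive constant as $L\to\infty$.

To use Eq.~\nr{eq:outer} we must know that $V$ hardly depends on the outer
noise. This is not obvious, since the outer noise changes distant Wilson lines
by an amount of order one and these feed back through the nonlinear term.

\section{Removing the cutoffs}
\label{sec:cut}

Let $P^{(\ell)}$ be the transporter obtained with the kernel~\nr{eq:sub}
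multiplied by $\theta(\ell-|z|)$, where $1\le\ell\le\infty$. It depends only
on the inner noise and the initial condition. Fix any $0<\sigma<1$ and a
$\gamma>0$ with $\sigma+4\gamma<1$, and put
\begin{equation}
r=|x-x'|,\qquad X=1+|x|+|x'|,\qquad w(x,x')=r^\gamma X^{\sigma+\gamma}.
\end{equation}
Consider two solutions $P,\tilde P$ with the same initial condition and noise,
where $\tilde P$ has a larger $\ell$, a larger $L$ or a smaller $a$. We shall
show that for all $x,x'$ and up to an evolution interval $2Y$
\begin{equation}\label{eq:stab}
\big\langle\|P_{xx'}-\tilde P_{xx'}\|^2\big\rangle^{1/2}
\le C\,\epsilon\,w(x,x'),
\qquad \epsilon=\ell^{-\sigma},\ L^{-\sigma}\ \text{or}\ a^\gamma
\end{equation}
in the three cases respectively. Pairs of Wilson lines with a common noise
were used for dilute--dense scattering in Ref.~\cite{IT}. Here they are useful
because their distance obeys a BFKL-like inequality.

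\subsection{The distance between two solutions}

Put $r_1=|x-z|$, $r_2=|z-x'|$ and $M=r^2/(r_1^2r_2^2)$. From $|K|\le C/|x|$
and $|\nabla K|\le C/x^2$ we get
\begin{equation}\label{eq:Kdiff}
|K(x-z)-K(x'-z)|\le C\sqrt{M}.
\end{equation}
(Use the first bound if $r\ge\max(r_1,r_2)/2$ and the second otherwise.) Write
$\kappa_1=\kappa(x,z)$, $\kappa_2=\kappa(x',z)$ and
$\kappa_{12}=\kappa_1-\kappa_2$, and similarly for the difference of the two
kernels, $\delta=\tilde\kappa-\kappa$. Then $|\kappa_{12}|$ and
$|\delta_{12}|$ are at most $C\sqrt M$. Let $d=\|P_{xx'}-\tilde P_{xx'}\|$ and
$e=\|\tilde P_{xx'}-1\|$. On these and other functions of two points the
subscripts $1$ and $2$ stand for the pairs $(x,z)$ and $(z,x')$.

We apply Eq.~\nr{eq:ito} to $F=d^2$. Move $P$ with $s\kappa$ and $\tilde P$
with $s\kappa+v\delta$, so that the required derivative is
$F_{ss}+2F_{sv}+F_{vv}$. By unitarity
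\begin{equation}
F=\|Z_1-Z_2\|^2,\qquad Z_1=P_{xz}^\dag\tilde P_{xz},\qquad
Z_2=P_{zx'}\tilde P_{zx'}^\dag,
\end{equation}
with $\|Z_{1,2}-1\|=d_{1,2}$. The $s$-flow simply conjugates $Z_{1,2}$ by the
angles $s\kappa_{1,2}$. With $\zeta_{1,2}=\tr Z_{1,2}/\nc$, the Fierz identity
$[t^a,[t^a,Z]]=\nc Z-\tr Z$ gives
\begin{equation}\label{eq:ss}
\sum_{a,i}F_{ss}=\nc\kappa_{12}^2
\big[2\,\mathrm{Re}(1-\zeta_1^*\zeta_2)-d^2\big]
\le\nc\kappa_{12}^2\big[(d_1+d_2)^2-d^2\big].
\end{equation}
In the last step we used $2\,\mathrm{Re}(1-\zeta_1)=d_1^2$ and
$|1-\zeta_1|\le d_1$, and the same for $\zeta_2$. Since a commutator is
traceless, $F_s=-2\kappa^i_{12}\,(i[t^a,Z_1-1],Z_2-1)$ for every $v$.
Differentiating in $v$,
\begin{equation}\label{eq:sv}
|F_{sv}|\le C\sqrt M\,\big(|\delta_1|e_1d_2+|\delta_2|e_2d_1\big).
\end{equation}
Finally $F_{vv}\le2\|\tilde P_v\|^2+2d\,\|\tilde P_{vv}\|$, and the $v$-flow is
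$\big[[\tilde P_{xz}]_{v\delta_{12}}\tilde P_{zx'}\big]_{v\delta_2}$. Hence
\begin{equation}\label{eq:vv}
F_{vv}\le C\big(\delta_2^2e^2+\delta_{12}^2e_1^2\big)
+Cd\,\big(\delta_2^2e+|\delta_2||\delta_{12}|e_1+\delta_{12}^2e_1\big).
\end{equation}

The three derivatives are symmetric under $x\leftrightarrow x'$, so it is
enough to integrate over the half plane $r_1\le r_2$, which we denote by
$\int_<$. There, with $u=r_1/r$, we have $(1+u)/3\le r_2/r\le1+u$. For $f\ge0$
this gives
\begin{equation}\label{eq:uint}
\int_< M f(u)\le18\pi\int_0^\infty\frac{\ud u\,f(u)}{u(1+u)^2},
\end{equation}
which is finite if $f$ vanishes like a power at $0$ and grows with a power
smaller than $2$. Because $X\ge r$, the weight obeys
\begin{equation}\label{eq:w12}
w_1\le w\,u^\gamma(2+u)^{\sigma+\gamma},\qquad
w_2\le w\,(1+u)^{p},\qquad p=\sigma+2\gamma<1 .
\end{equation}
Therefore
\begin{equation}\label{eq:super}
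\int_z M\,\big[(w_1+w_2)^2-w^2\big]_+\le Cw^2 .
\end{equation}
The same argument gives Eq.~\nr{eq:super} for the weight $r^{1/2}$.

Let $f=\langle d^2\rangle/w^2$ and $S^2=\sup_{x,x'}f$. By Minkowski's
inequality and Eq.~\nr{eq:super}, the term~\nr{eq:ss} contributes at most
$\lambda(S^2-f)+CS^2$ to $\partial_yf$, where
$\lambda=\sup_{x,x'}(\ab/2\pi)\int_z\kappa_{12}^2$. The rate $\lambda$ is
finite but depends on the cutoffs. Suppose that $S$ is bounded and that the
other two terms contribute at most $C(S^2+\epsilon^2)$. Multiply by
$e^{\lambda y}$, integrate and take the supremum. Then
$E=e^{\lambda y}(S^2+\epsilon^2)$ obeys $E(y)\le E(0)+(\lambda+C)\int_0^yE$.
In Gronwall's lemma $\lambda$ cancels, leaving
\begin{equation}\label{eq:gron}
S^2(y)+\epsilon^2\le e^{Cy}\big(S^2(0)+\epsilon^2\big).
\end{equation}

As a first application, compare any of our solutions with the constant
solution $P=1$ of the same equation, using the weight $r^{1/2}$. Then
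$\delta=0$ and $d=e$, and $S(0)\le1$ by Eq.~\nr{eq:ic}. At fixed cutoffs $S$
is bounded, because $\partial_y\langle e^2\rangle\le C\int_z\kappa_{12}^2$ is
at most a cutoff dependent constant times $\min(r^2,1)$.
Equation~\nr{eq:gron} now gives $\langle e^2\rangle\le Cr$ uniformly in the
cutoffs. Since also $e\le2$ and $4\gamma<1$,
\begin{equation}\label{eq:reg}
\langle e^2\rangle^{1/2}\le C\hat r,\qquad
\hat r\equiv\min(r^\gamma,r^{2\gamma}).
\end{equation}
In particular $S$ is bounded for the weight $w$ and any two solutions.

\subsection{The source terms}

It remains to bound the contributions of Eqs.~\nr{eq:sv} and~\nr{eq:vv}. With
$J^2=\int_<\delta_2^2$, we shall verify that
\begin{gather}
(J+J^2)\,\hat r\le C\epsilon w,\label{eq:c1}\\
\int_<\delta_{12}^2\,\hat r_1^2\le C\epsilon^2w^2,\qquad
\int_<\sqrt M\,|\delta_{12}|\,\hat r_1(1+u)^p\le C\epsilon w .\label{eq:c2}
\end{gather}
Let us first see that these suffice. After averaging, the Schwarz inequality
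lets us replace each $e$ by $C\hat r$ and each $d$ by $Sw$. We have
$\hat r_1\le\hat r\,u^\gamma(1+u)^\gamma$ and
$\hat r_2\le\hat r\,(1+u)^{2\gamma}$, and so
\begin{equation}
\hat r_1w+\hat r_1w_2+\hat r_2w_1\le C\hat r\,w\,u^\gamma(1+u)^{\gamma+p}.
\end{equation}
Use $|\delta_1|\le|\delta_2|+|\delta_{12}|$ in Eq.~\nr{eq:sv}. Every term
linear in $\delta_2$ is then at most $CS\sqrt M|\delta_2|$ times the
expression above. By the Schwarz inequality in $z$ its integral is at most
$CSJ\hat rw$, where Eq.~\nr{eq:uint} converges because $2\gamma+p<1$. The
terms quadratic in $\delta_2$ give $J^2\hat r^2$ and $SwJ^2\hat r$. The terms
without $\delta_2$ are covered by Eq.~\nr{eq:c2}, using
$|\delta_{12}|\le C\sqrt M$ in the last term of Eq.~\nr{eq:vv}. The total is
at most $C(\epsilon S+\epsilon^2)w^2$. Equation~\nr{eq:gron} with $S(0)=0$
then gives Eq.~\nr{eq:stab}.

\emph{Increasing $\ell$ or $L$.} Let $b$ be the smaller of the two values of
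the cutoff that is changed, so that $\epsilon=b^{-\sigma}$, and let
$\chi=\min(1,(X+|z|)/b)$. Then
\begin{equation}\label{eq:irdelta}
|\delta_{12}|\le C\chi\sqrt M,\qquad
|\delta_2|\le C\chi\,\frac{1+|x'|}{(1+|z|)\,r_2}.
\end{equation}
For a change of $\ell$, $\chi=1$ on the support of $\delta$, and these bounds
are Eq.~\nr{eq:Kdiff} for the pairs $(x,x')$ and $(0,x')$. For a change of
$L$, the difference of the two functions $K$ obeys the same two bounds as $K$
with an additional factor $\min(1,|x|/L)$, and the derivation of
Eq.~\nr{eq:Kdiff} applies to it. For $|z|<1$ there is no subtraction, and the
bound on $\delta_2$ is immediate.

Since $X+|z|\le X(2+u)$, we have $\chi\le\epsilon X^\sigma(2+u)^\sigma$. In
both integrals~\nr{eq:c2} the function of $u$ grows like
$u^{2\sigma+4\gamma}$, so they follow from Eq.~\nr{eq:uint} and
$X^\sigma\hat r\le w$. To estimate $J$, use $|\delta_2|\le C\chi X/z^2$ for
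$|z|>2X$. For $|z|<2X$ use $|\delta_2|\le C\chi\,[1/r_2+1/(1+|z|)]$ and
$r/2\le r_2\le3X$. For any $0<\vartheta<1$ the result is
\begin{equation}
J^2\le C\,(X/b)^{2\vartheta}\Lambda,\qquad \Lambda=1+\ln X+\ln(X/r).
\end{equation}
Now $\Lambda\hat r\le Cr^\gamma X^\gamma$. Taking $\vartheta=\sigma$ for $J$
and $\vartheta=\sigma/2$ for $J^2$ proves Eq.~\nr{eq:c1}.

\emph{Decreasing $a$.} The function $k$ does not depend on $a$. In the half
plane we therefore have $|\delta_{12}|\le C\sqrt M\,\theta(a-r_1)$ and
$|\delta_2|\le C\theta(a-r_2)/r_2$. Thus $J^2\le C\theta(2a-r)\ln(2a/r)$, and
$(J+J^2)\hat r\le C(ar)^\gamma$. By Eq.~\nr{eq:uint} the integrals~\nr{eq:c2}
are at most $C\min(a,r)^{4\gamma}$ and $C\min(a,r)^{2\gamma}$. Since
$\min(a,r)^{2\gamma}\le(ar)^\gamma\le\epsilon w$, this completes the proof of
Eq.~\nr{eq:stab}.

The transporters of $V$ thus form a Cauchy family in mean square. They
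converge as $a\to0$, $L\to\infty$ and $\ell\to\infty$, in any order. The same
estimates compare two different profiles, so the limit does not depend on
$\psi$ or $\varphi$. This constructs the JIMWLK trajectory, up to its global
orientation, without any cutoff. In what follows $a$ can have any fixed value
in $[0,1]$, with $a=0$ meaning the limit, and $\av{\cdots}_\infty$ is the
average over $P_{1,2}$ at $L=\infty$.

We note also that for fixed $\ell<\infty$ the transporter $P^{(\ell)}$ is mean
square continuous in $y$, uniformly in $L$. For $a>0$ this holds because the
kernel is bounded and has a fixed support, and it extends to $a=0$ by
Eq.~\nr{eq:stab}.

\section{Multigluon correlations}
\label{sec:multi}

We can now decompose an observable according to the distance of the noise that
it feels. Let $\Phi$ be a smooth function of finitely many transporters of the
two nuclei, at any of the rapidities $y_i$. For $j,k\ge0$ let $\Phi^{j,k}$ be
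its value on $P_1^{(2^j)}$ and $P_2^{(2^k)}$, and set $\Phi^{j,k}=0$ if an
index is $-1$. Then
\begin{equation}\label{eq:tele}
\Phi=\sum_{j,k\ge0}\Phi_{jk},\qquad
\Phi_{jk}=\Phi^{j,k}-\Phi^{j-1,k}-\Phi^{j,k-1}+\Phi^{j-1,k-1}.
\end{equation}
A mixed difference is bounded by a second derivative of $\Phi$ times the
product of the two displacements. The nuclei are independent, so
Eq.~\nr{eq:stab} gives
\begin{equation}\label{eq:shell}
\av{|\Phi_{jk}|}\le C\,2^{-\sigma(j+k)}\qquad\text{for every }\sigma<1 .
\end{equation}
The term $\Phi_{jk}$ does not depend on the noise outside the radii $2^j$ and
$2^k$, so Eq.~\nr{eq:outer} can be applied term by term. We abbreviate
$\tau_{jk}=\tau_{2^j}+\tau_{2^k}$ and note that
\begin{equation}\label{eq:sum}
\sum_{j,k}2^{-\sigma(j+k)}e^{-\nu\tau_{jk}}
\le C\Big[\sum_j2^{-\sigma j}\min(1,2^j/L)^\nu\Big]^2
\le CL^{-2\min(\nu,\sigma)}
\end{equation}
for $\nu\ne\sigma$.

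\subsection{Two rapidities}

Expand the dependence on the relative orientation in irreducible
representations,
\begin{equation}
\cO[GP_1G^\dag,P_2]=\sum_R\cO^R,\qquad
\cO^R=d_R\tr\big(\hat\cO^R[P_1,P_2]\,R(G)\big).
\end{equation}
Only representations that are trivial on the center occur, and the singlet
term is the average $\overline\cO$ of Eq.~\nr{eq:obar}. Integrating over $G_1$
in Eq.~\nr{eq:exact} gives $\av{\cO_1\cO_2}=\sum_R\Gamma_R$, with
\begin{equation}
\Gamma_R=d_R\av{\tr\big(\hat\cO_1^{R\dag}\,R(h_1)\,\hat\cO_2^R\,
R(h_2)^\dag\big)} .
\end{equation}
This is bilinear in $R(h_1)$ and $R(h_2)^\dag$, with coefficients $\Phi$ of
the kind just considered. Equations~\nr{eq:outer} and~\nr{eq:tele} turn it
into the exact series
\begin{equation}\label{eq:series}
\Gamma_R=\sum_{j,k\ge0}e^{-\nu_R\tau_{jk}}\,
\av{\Phi_{jk}\cdot R\big(h_1^{(2^j)}\big)\otimes
R\big(h_2^{(2^k)}\big)^\dag},
\end{equation}
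where $\nu_R$ is evaluated with $\Delta y=y_2-y_1$.

Each average in this series has a limit as $L\to\infty$, by Eq.~\nr{eq:stab}
and because $k(z)$ converges uniformly on a fixed disc. If $\nu_R<1$, choose
$\nu_R<\sigma<1$. After multiplication by $L^{2\nu_R}$ the terms converge and
are bounded by $C2^{-(\sigma-\nu_R)(j+k)}$. By dominated convergence
\begin{equation}\label{eq:regge}
\Gamma_R=\Big(\frac mQ\Big)^{2\as C_R\Delta y/\pi}\big[c_R+o(1)\big]
\qquad(m\to0,\quad \as C_R\Delta y<\pi),
\end{equation}
with a finite coefficient $c_R(y_1,y_2)$. For larger separations
Eq.~\nr{eq:sum} gives $\Gamma_R=O((m/Q)^{2\sigma})$ for every $\sigma<1$. For
the adjoint representation Eq.~\nr{eq:regge} contains one gluon trajectory for
each nucleus. Saturation affects the coefficient but leaves the exponent
unchanged.

The series also describes nearby rapidities. Let $\Gamma^0_R$ be the value of
$\Gamma_R$ at $\Delta y=0$ and $L=\infty$. As $\Delta y\to0$ at fixed $y_1$,
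$j$ and $k$, the inner increments tend to $1$ and $\Phi_{jk}$ tends to its
equal rapidity value, uniformly in $L$. The same domination then shows that
$c_R\to\Gamma_R^0$. For $\cO_1=\cO_2$ we have
$\Gamma_R^0=d_R\langle\tr\hat\cO^{R\dag}\hat\cO^R\rangle_\infty$, which is
positive unless the channel is absent. Thus $c_R\ne0$ for small $\Delta y$,
and the exponent in Eq.~\nr{eq:regge} is sharp.

If we instead let $\Delta y\to0$ and $m\to0$ together, keeping
$\xi=(m/Q)^{2\as\Delta y/\pi}$ fixed, then
$e^{-\nu_R\tau_{jk}}\to\xi^{C_R}$ in each term and
\begin{equation}\label{eq:dl}
\av{\cO_1\cO_2}\ \longrightarrow\ \sum_R\xi^{C_R}\,\Gamma_R^0 .
\end{equation}
The sum over $R$ commutes with the limit because the Fourier coefficients of a
smooth function decay faster than any power of $C_R$. Equation~\nr{eq:dl}
resums all powers of $\as\Delta y\ln(Q/m)$ in terms of quantities that a boost
invariant calculation provides. It shows that the nonsinglet correlations have
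a range of order $1/(\as\ln(Q/m))$ in rapidity, instead of $1/\as$. A
decorrelation speed that depends on the infrared cutoff is what was observed
in Refs.~\cite{Lappi12,KMS}.

\subsection{Any number of rapidities}

Now let $n$ be arbitrary and let $\Delta y>0$ be the smallest of the
separations $y_{i+1}-y_i$. Apply the decomposition~\nr{eq:tele} to
\begin{equation}
\Phi=\prod_i\cO_i\big[G_iP_1(y_i)G_i^\dag,P_2(y_i)\big]
-\prod_i\overline\cO_i\big[P_1(y_i),P_2(y_i)\big],
\end{equation}
treating the $G_i$ as parameters. Each $\Phi_{jk}$ vanishes when integrated
over independent Haar distributed $G_i$. The derivatives of $\Phi$ are bounded
uniformly in the $G_i$, so Eq.~\nr{eq:shell} holds for
$\sup_G|\Phi_{jk}|$.

Fix the initial conditions of $V_{1,2}$ and the noise inside the radii $2^j$
and $2^k$. The increments in Eq.~\nr{eq:chain} are then independent, and the
$G_i$ form a Markov chain on $\mathrm{SU}(\nc)/Z_{\nc}$ that starts from the
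Haar measure. By Eq.~\nr{eq:outer} the mean of $R(G_{i+1})$ at fixed $G_i$ is
a unitary matrix times a positive number not exceeding $e^{-\nu_R\tau_{jk}}$.
By Fourier inversion the transition density differs from $1$ by at most
\begin{equation}
\sum_{R\ne1}d_R^2\,e^{-\nu_R\tau_{jk}} .
\end{equation}
The smallest Casimir in this sum is the adjoint one, for which
$\nu_R=\ab\Delta y$. The sum is therefore at most
$Ce^{-\ab\Delta y\,\tau_{jk}}$ when $\ab\Delta y\,\tau_{jk}\ge1$. Hence the
joint distribution of the $G_i$ is within $Ce^{-\ab\Delta y\,\tau_{jk}}$ of
the product of Haar measures in total variation. For
$\ab\Delta y\,\tau_{jk}<1$ this last statement is trivial. We conclude that
\begin{equation}
|\av{\Phi}|\le C\sum_{j,k}2^{-\sigma(j+k)}e^{-\ab\Delta y\,\tau_{jk}} .
\end{equation}
By Eq.~\nr{eq:sum} this is $O(L^{-2\ab\Delta y})$ if $\ab\Delta y<1$, and
$O(L^{-2\sigma})$ otherwise.

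The product of the $\overline\cO_i$ does not contain $\Omega$. By
Eq.~\nr{eq:stab} its mean differs from the one at $L=\infty$ by
$O(L^{-\sigma})$. Altogether, for every $\sigma<1$,
\begin{multline}\label{eq:main}
\av{\cO_1\cdots\cO_n}=
\Big\langle\prod_{i=1}^n\int\!\ud G_i\;
\cO_i\big[G_iP_1(y_i)G_i^\dag,P_2(y_i)\big]\Big\rangle_{\!\infty}\\
+O\big((m/Q)^{2\ab\Delta y}\big)+O\big((m/Q)^{\sigma}\big),
\end{multline}
uniformly in the ultraviolet cutoff. Equation~\nr{eq:main} is our main result.
Its leading term is free of the infrared regulator and has a limit when the
ultraviolet one is removed. By uniform approximation the limit is the same for
observables that are merely continuous, although the error estimate is then
lost.

The surviving correlation is not trivial. For two identical observables its
connected part tends to the variance of $\overline\cO$ as $\Delta y\to0$. This
is smaller than the equal rapidity variance by $\sum_{R\ne1}\Gamma_R^0$, so
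the limits $m\to0$ and $\Delta y\to0$ do not commute. In a simulation one can
isolate the finite part by giving one nucleus an independent random global
rotation in each rapidity slice. This removes the first error term in
Eq.~\nr{eq:main} exactly and leaves single inclusive averages unchanged.

\subsection{Application to the energy density and glasma graphs}

To estimate the size of the effect, consider the energy density at one
transverse point just after the collision, for $\nc=3$. In this example only,
we evaluate the equal rapidity input $\Gamma_R^0$ in the glasma graph
approximation~\cite{DGMV,LS}, in which the fields $A^{ia}$ are Gaussian. The
longitudinal electric and magnetic fields give
\begin{equation}
\varepsilon\propto f^{abe}f^{cde}
(\delta^{ij}\delta^{kl}+\epsilon^{ij}\epsilon^{kl})
A_1^{ia}A_2^{jb}A_1^{kc}A_2^{ld}
=f^{abe}f^{cde}\,N_1^{ac}N_2^{bd},
\end{equation}
where $N^{ac}=(\delta^{ik}+\epsilon^{ik})A^{ia}A^{kc}$. As an operator from
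$(bd)$ to $(ac)$, the color tensor has the eigenvalue $\nc-C_R/2$ in the
channel $R$. This is $3$ for the singlet, $3/2$ for the two octets, $0$ for
the decuplets and $-1$ for the $\mathbf{27}$.

Normalize $\langle A^{ia}A^{jb}\rangle=\delta^{ij}\delta^{ab}$. In an
orthonormal basis the components of $N$ are then uncorrelated with variance
$4$, and only the singlet has a mean, $2\sqrt8$. In these units
$\av{\varepsilon}=96$, $\Gamma_1^0=9\cdot36^2$, $\Gamma_8^0=16\cdot36$ and
$\Gamma_{27}^0=16\cdot27$. Equation~\nr{eq:dl} becomes
\begin{equation}
\frac{\av{\varepsilon(y_1)\,\varepsilon(y_2)}}{\av{\varepsilon}^2}-1
=\frac{17}{64}+\frac{1}{16}\,\xi^3+\frac{3}{64}\,\xi^8 .
\end{equation}
At $\xi=1$ this reproduces the equal rapidity value $3/(\nc^2-1)$ of
Ref.~\cite{LS}. A fraction $7/24$ of it Reggeizes away, and $17/24$ is
infrared safe.

The same color tensor appears in the lowest order gluon spectrum. Glasma
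graphs in which only one nucleus connects the two gluons are pure singlets and
are unaffected. The Hanbury Brown--Twiss graphs~\cite{HBT} have the color
factor $\sum_Rd_R(\nc-C_R/2)^2=72$. In Eq.~\nr{eq:dl} they are therefore
multiplied by $(1+4\xi^3+3\xi^8)/8$, and only one eighth of them survives. The
Gaussian Green's function of Ref.~\cite{DGLV} contains no such factor.

Our limits are taken for a fixed, discretized observed region, which must be
small compared to $1/m$. We have not shown that they are uniform in the size
of the region or in the discretization of the classical observable. In a real
nucleus $m$ is a confinement scale and $Q/m$ is only moderately large, so the
Reggeized terms need not be numerically small. Equations~\nr{eq:regge}
and~\nr{eq:main} separate this confinement sensitive part of the correlation
from the part that weak coupling evolution predicts. A numerical calculation
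of the latter, with the random rotations described above, is the natural next
step towards the rapidity dependence of the ridge.

\end{document}
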